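\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\bs}{\mathbf{s}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Fq}{\mathbb{F}_q}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{A Rank Proof of the Column-Distance and Column-Span Tradeoff}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the bound of Badr, Khisti, Tan and
Apostolopoulos on the column distance and column span of a
convolutional code. Earlier proofs run a sequential decoder over an
infinite periodic erasure channel and then appeal to the capacity of
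that channel. We instead take one finite submatrix of the generator
matrix and count its rank by rows and by columns. The proof works
directly from the definitions and involves no decoder, induction or
limit. It places no condition on the field, the memory or the leading
generator matrix.

A counting version of the same argument gives the corresponding
zero-error rate bound for nonlinear and time-varying streaming codes.
\end{abstract}

\section{Introduction}

In interactive audio and video, a lost packet is worth recovering only
until its playback deadline. Losses occur both in bursts and in
scattered positions, and a code for such traffic has to handle either
pattern within a fixed delay $T$. For a convolutional code, protection
against scattered losses is measured by the column distance $d_T$, and
protection against bursts by the column span $c_T$ of Martinian and
Sundberg~\cite{MS}. Badr, Khisti, Tan and
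Apostolopoulos~\cite[Theorem~1]{BKTA} showed that the two cannot both
be large at a given rate. Their bound is the subject of this paper.

A small example shows how we will prove it. Let $T=4$, $d_T=3$ and
$c_T=4$, and suppose that a codeword vanishes in slots $0,1,2$ and
$6,7,8$, as in Fig.~\ref{fig:ex}. Its source sequence cannot start in
slots $0$ to $3$, because the five channel packets from the starting
time on would have span at most three. It cannot start in slots $4$ or
$5$, because those five packets would have weight at most two. Thus six
source packets are forced to be zero. The first run of zeros turns out
to cancel from the dimension count, so the three channel packets of the
second run must account for all six. The rate is therefore at most
$3/6$.

\begin{figure}[t]
\centering
\small
\setlength{\arraycolsep}{3.2pt}
$\begin{array}{l|ccc|ccc|ccc|c|l}
\text{slot}     &0&1&2&3&4&5&6&7&8&9&\\ \hline
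\text{codeword} &0&0&0&*&*&*&0&0&0&*&\\ \hline
\text{start at }2& & &0&*&*&*&0& & & &\spn\le 3\\
\text{start at }5& & & & & &*&0&0&0&*&\wt\le 2
\end{array}$
\caption{Two runs of three zero packets, with $T=4$. A star marks an
unconstrained packet. Every window that starts before slot $6$ has small
span or small weight.}
\label{fig:ex}
\end{figure}

The proofs that we know of use a periodic erasure channel, a classical
device for burst channels~\cite[Section~6.10]{Gallager}. The shortest
are the original one~\cite{BKTA} and the version of Krishnan, Shukla and
Kumar~\cite[Section~III]{KSK}. To bound $(d_T,c_T)$ in this way takes
three steps. First, the two metrics are converted into decoding
guarantees (Facts~1 and~2 of~\cite{BKTA}, stated there without proof;
see~\cite[Appendix~A]{BPKTA}). Second, a decoder is taken through one
period of the channel, and then through all later periods by induction.
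Third, the rate is compared with the capacity of the channel, which
amounts to a limit over many periods. For bursts alone, Badr, Lui and
Khisti~\cite{BLK} write out the induction and the limit in terms of
entropy.

Our proof replaces these three steps with a rank computation on a single
matrix. The same diagonal block appears at both ends of this matrix, and
its rank cancels. This gives the exact bound with no boundary term to
average away.

Two ingredients are borrowed. The lengths of the runs and of the gap
between them, and the distinction between two kinds of window, come from
the periodic pattern of~\cite{BKTA}. Comparing the ranks of truncated
generator matrices goes back to the criterion of Massey and Sain for
inverting an encoder with delay~\cite{MaSa,SaMa}. Our contribution is the
two-run matrix and the cancellation. No result from the cited papers is
used in the proofs.

The bound is known to be tight. Codes that attain it are given
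in~\cite{Fong,KK,KSK,DFK}.

\section{System Model}
\label{sec:model}

We use the model of~\cite{BKTA}. Time is slotted, and $[a,b]$ denotes
the integers from $a$ to $b$. In slot $i\ge0$ a source packet $\bs_i$
from a finite alphabet $\cS$ arrives, and the encoder sends
\[
\bx_i=f_i(\bs_0,\ldots,\bs_i)
\]
from a finite alphabet $\cX$. Both alphabets have at least two elements,
and the rate is $R=\log|\cS|/\log|\cX|$.

Each channel packet is either delivered intact or erased. Among any
$T+1$ consecutive slots, the erased ones either number at most $N$ or
form one interval of length at most $B$. A code is \emph{feasible} for
$(N,B,T)$ if, for every source sequence and every such erasure pattern,
the decoder determines each $\bs_i$ from what it has received by slot
$i+T$. The channel plays no part in the main theorem, and we return to
it only in Section~\ref{sec:general}.

\section{Distance and Span Metrics}
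\label{sec:metrics}

Let $\cS=\Fq^k$ and $\cX=\Fq^n$ with $1\le k<n$, so that $R=k/n$. A
convolutional code of memory $m$ is given by $k\times n$ matrices
$\bG_0,\bG_1,\ldots$, with $\bG_j=0$ for $j>m$, through
$\bx_i=\sum_{j=0}^{i}\bs_{i-j}\bG_j$. For every $j\ge0$ we then have
$[\bx_0,\ldots,\bx_j]=[\bs_0,\ldots,\bs_j]\,\bG^s_j$, where
\[
\bG^s_j=\begin{bmatrix}
\bG_0&\bG_1&\cdots&\bG_j\\
0&\bG_0&\cdots&\bG_{j-1}\\
\vdots&&\ddots&\vdots\\
0&\cdots&0&\bG_0
\end{bmatrix}.
\]

As in~\cite{BKTA}, lengths are counted in packets. The weight $\wt$ of a
word is the number of its nonzero packets. Its span is the length of the
shortest interval that contains them all. Both are $0$ for the zero
word.

\begin{defn}[Column Distance and Column Span]
With $\bs=[\bs_0,\ldots,\bs_T]$, let
\[
d_T=\min_{\bs:\,\bs_0\ne0}\wt(\bs\,\bG^s_T),\qquad
c_T=\min_{\bs:\,\bs_0\ne0}\spn(\bs\,\bG^s_T).
\]
\end{defn}

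If $\bs_t$ is the first nonzero packet of a source sequence, then
$[\bx_t,\ldots,\bx_{t+T}]=[\bs_t,\ldots,\bs_{t+T}]\,\bG^s_T$, and so
\begin{equation}
\begin{aligned}
\wt(\bx_t,\ldots,\bx_{t+T})&\ge d_T,\\
\spn(\bx_t,\ldots,\bx_{t+T})&\ge c_T.
\end{aligned}
\label{eq:window}
\end{equation}

\begin{thm}[Badr, Khisti, Tan and Apostolopoulos]
\label{thm:main}
Every convolutional code of rate $R$ satisfies $d_T\le c_T\le T+1$ and
\begin{equation}
\frac{R}{1-R}\,c_T+d_T\le T+1+\frac{1}{1-R}.
\label{eq:bound}
\end{equation}
\end{thm}

\begin{IEEEproof}
A word of $T+1$ packets has $\wt\le\spn\le T+1$, which gives
$d_T\le c_T\le T+1$. If $c_T=0$, then \eqref{eq:bound} is trivial.
Otherwise put
\[
B=c_T-1,\qquad L=T+2-d_T,\qquad P=B+L.
\]
Then $B\ge0$ and $L\ge1$, and \eqref{eq:bound} is a rearrangement of
$kP\le nL$.

The intervals $I=[0,L-1]$ and $J=[P,P+L-1]$ are separated by a gap of
$B$ slots. Let $\bM$ be the matrix that maps
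$\bs=[\bs_0,\ldots,\bs_{P+L-1}]$ to the channel packets in $I$ and $J$.
Grouping its rows by $I$, the gap and $J$, we have
\[
\bM=\begin{bmatrix}\bA&*\\0&*\\0&\bA\end{bmatrix},
\qquad \bA=\bG^s_{L-1}.
\]

Suppose that $\bs\bM=0$ and that $\bs$, continued by zeros, has its
first nonzero packet at a time $t<P$. If the window $[t,t+T]$ contains
$J$, the codeword has weight at most $T+1-L<d_T$ in it. If not, the
window ends before $J$ does, so its nonzero packets all lie in the gap,
and their span is at most $B<c_T$. Both cases
contradict~\eqref{eq:window}.

Hence no linear relation among the rows of $\bM$ involves any of the
first $kP$ rows. Counting first by rows and then by columns,
\[
kP+\rank\bA=\rank\bM\le\rank\bA+nL .
\]
Therefore $kP\le nL$.
\end{IEEEproof}

\begin{remark}
We never need to know the rank of $\bA$. It is less than $kL$ whenever
$\rank\bG_0<k$, which the definitions allow. For instance, the encoder
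$\bx_i=[\bs_{i-1},\bs_{i-2}]$ has $\bG_0=0$ and $d_2=c_2=2$. Using two
runs of equal length covers such encoders without a preliminary
reduction to systematic or delay-free form.
\end{remark}

\begin{remark}
The proof also identifies the slack in the bound. When $c_T\ge1$, the
codewords that vanish on $I$, restricted to $J$, form a subspace of
$\Fq^{nL}$ of dimension $\rank\bM-\rank\bA=kP$. Thus \eqref{eq:bound}
holds with equality exactly when these codewords take every possible
value on $J$.
\end{remark}

\section{Nonlinear and Time-Varying Codes}
\label{sec:general}

Theorem~\ref{thm:main} is now proved. The same rate bound is known for
general streaming codes~\cite[Theorem~1]{BPKTA}, and we show that it too
follows from two runs. The kernel of $\bA$ is replaced by a largest set
of source blocks with a common output. Maximal sets of this kind are
familiar from Welch's indices for sliding block codes~\cite{Hedlund}.

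\begin{thm}
\label{thm:general}
Let $0\le N\le T$ and $B\ge0$. Every code that is feasible for $(N,B,T)$
satisfies
\[
R\le\frac{T+1-N}{T+1-N+B}.
\]
\end{thm}

\begin{IEEEproof}
Put $L=T+1-N$ and $P=B+L$. For a time $i\ge0$, a past $p\in\cS^i$ and a
word $y\in\cX^L$, let $F(i,p,y)\subseteq\cS^L$ be the set of source
blocks which, following $p$, produce the output $y$ on $[i,i+L-1]$.
These sets have at most $|\cS|^L$ elements and are not all empty. Fix
$(i,p,y)$ for which the size $z=|F(i,p,y)|\ge1$ is largest.

Consider the $z|\cS|^P$ source sequences that consist of $p$, then a
block from $F(i,p,y)$, then $P$ arbitrary packets. They all have the
same output on $[0,i+L-1]$. Sort them into at most $|\cX|^L$ classes by
their output on $J=[i+P,i+P+L-1]$.

Suppose that two sequences in one class first differ at a time $t<i+P$,
and continue both arbitrarily. Their outputs agree before time $t$. If
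$[t,t+T]$ contains $J$, erase the other $N$ slots of this window. If
not, the window ends before $J$ does, and we erase the $B$ slots of
$[i+L,i+P-1]$. Either pattern is permitted, and under it the two
sequences look the same to the decoder up to slot $t+T$. Since they
differ at time $t$, this contradicts feasibility.

The members of a class therefore share a past $p'\in\cS^{i+P}$ and an
output $y'$ on $J$, so their last $L$ packets lie in $F(i+P,p',y')$. By
the choice of $z$, each class has at most $z$ members. Thus
\[
z\,|\cS|^P\le z\,|\cX|^L ,
\]
which gives $R\le L/P$.
\end{IEEEproof}

\begin{remark}
Each erasure pattern in this proof consists, over all time, of one burst
or of $N$ erasures. The bound therefore holds for every length of the
channel's sliding window. For windows shorter than $T+1$,
\cite[Theorem~1]{BPKTA} gives a stronger bound, which we do not reprove.
\end{remark}

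\section{Conclusion}

We derived the column-distance and column-span tradeoff from the rank of
one block matrix. A codeword that vanishes on two runs of $T+2-d_T$
packets, placed $c_T-1$ slots apart, cannot come from a source sequence
that starts before the second run. Counting dimensions then gives the
bound. Counting preimages instead gives the zero-error bound for
arbitrary causal encoders.

It would be interesting to know whether a similar cancellation shortens
other converses based on periodic erasure patterns, such as those for
multicast streaming~\cite{BLK}.

\end{document}
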